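\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\renewcommand\subparagraph{\@startsection{subparagraph}{5}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}%
  {\normalfont\bfseries}}
\makeatother

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\newcommand{\down}[2]{\langle #1\searrow #2\rangle}

\title{The Stanley--Wilf Problem for Bruhat Interval Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The singularities of Schubert varieties are governed by the interval patterns of
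Woo and Yong. Only exponentially many permutations avoid a classical pattern, by
the Marcus--Tardos theorem. We determine what replaces this theorem for interval
patterns. The number of permutations of size $n$ that avoid an interval pattern
is $(n!)^{\alpha+o(1)}$ for an exponent $\alpha<1$. The exponent is positive
whenever the pattern describes a singular point, and it can be arbitrarily close
to $1$. We also give a pattern of size four with the intermediate growth
$(\log n)^{\Theta(n)}$.
\end{abstract}

\maketitle

\section{Introduction}

\subparagraph{Motivation.}
The Schubert varieties $X_w$ in the variety of complete flags in $\mathbb C^n$
are indexed by the permutations $w\in S_n$, and much of their geometry can be
read from the patterns in $w$. For instance, $X_w$ is smooth exactly when $w$
avoids $3412$ and $4231$~\cite{LS}. The Stanley--Wilf conjecture, proved by
Marcus and Tardos~\cite{MT}, says that at most $C^n$ permutations in $S_n$ avoid
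a given pattern. A nontrivial property described by classical pattern avoidance
therefore holds for very few of the $n!$ Schubert varieties.

Classical patterns do not suffice to describe finer properties, such as being
Gorenstein. For this purpose Woo and Yong~\cite{WY} introduced \emph{interval
patterns} $[u,v]$, given by two permutations $u\le v$ in the Bruhat order. An
occurrence of $[u,v]$ in $w$ marks a point at which $X_w$ looks like $X_v$ at the
point indexed by $u$. Every open local property that is stable under products
with affine space is described by the avoidance of interval patterns. This raises
the Stanley--Wilf problem for interval patterns, which goes back to Woo and Yong
(see~\cite{WY,WYsurvey}): is there an analogue of the Marcus--Tardos theorem, and
how many permutations can avoid a given singularity?

\subparagraph{Contribution.}
Let $\Av_n[u,v]$ be the set of permutations in $S_n$ that avoid $[u,v]$. We show
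that every interval pattern has an exponent $\alpha=\alpha[u,v]$ with
\[
  |\Av_n[u,v]|=(n!)^{\alpha+o(1)},\qquad 0\le\alpha<1
\]
(Theorem~\ref{thm:exponent}). This power saving is the right form of the
Marcus--Tardos theorem. Indeed, $\alpha>0$ for \emph{every} pattern that
describes a singular point (Theorem~\ref{thm:singular}), and no bound below $1$
holds for all such patterns at once (Theorem~\ref{thm:nearone}). Geometrically,
all but $(n!)^{1-c}$ Schubert varieties show a prescribed Schubert singularity at
$\Omega(n\log n)$ torus-fixed points (Corollary~\ref{cor:geometry}).

Patterns that describe smooth points may have exponent zero, as classical
patterns do. We do not classify them, but we show that exponent zero does not
imply exponential growth: the pattern $[1432,3412]$ is avoided by
$(\log n)^{\Theta(n)}$ permutations (Theorem~\ref{thm:intermediate}).

The proofs have two parts. For the upper bound, we show that a random permutation
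has on the order of $n\log n$ essentially independent chances to contain a fixed
configuration in an otherwise empty box. The logarithm comes from using boxes of
all aspect ratios. For the lower bounds, we construct large families of avoiders.
The main construction repeatedly cuts and rejoins decreasing sequences, while
keeping track of the empty rectangles that this creates.

\subparagraph{Related work.}
Interval patterns are mesh patterns in the sense of Br\"and\'en and
Claesson~\cite{BC}; see \'Ulfarsson~\cite{Ulf} for the translation. The work
nearest to ours is that of Avgustinovich, Kitaev and Valyuzhenich~\cite{AKV} on
boxed mesh patterns. They show that the exponential bound fails for all boxed
patterns outside a list of eleven. As the boxed pattern $321$ is the interval
pattern $[123,321]$, their result already refutes the literal Stanley--Wilf bound
for an interval pattern that describes a smooth point. Lemma~\ref{lem:trapped}
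adapts their device of inflating points. That device does not apply to the
singular pattern $[1324,3412]$, for which we need a different construction.

In the other direction, looking for $v\in S_k$ in disjoint groups of $k$
consecutive positions gives the standard bound
$|\Av_n[u,v]|\le(1-1/k!)^{\lfloor n/k\rfloor}n!$. This shows that the proportion
of avoiders tends to zero, but it does not give $\alpha<1$. Some specific classes
have been enumerated, such as the locally factorial Schubert
varieties~\cite{BMB}. For classical patterns, the existence of the Stanley--Wilf
limit is due to Arratia~\cite{Arr}.

Several of our tools come from other areas. Our encoding of permutations is the
transcript of merge sort, which also underlies Wilber's alternation bound for
binary search trees~\cite{Wil}. Lemma~\ref{lem:completion} is a variant of the
signed greedy completion of Demaine et al.~\cite{DHIKP}. The order $n\log\log n$
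also appears in the recent proof by Cao, Qi and Wang~\cite{CQW} that Wilber's
funnel bound is not tight. This is closely related to
Section~\ref{sec:intermediate}, since permutations with few empty rectangles of
one orientation have a small funnel bound, but we do not use their results. The
nets of Section~\ref{sec:nets} are classical in discrepancy theory~\cite{Nie}.

\section{Boxed configurations and random words}\label{sec:boxed}

We identify $w\in S_n$ with the set of points $(i,w(i))$. We write $x_p$ and
$y_p$ for the position and the value of a point $p$. Logarithms are natural
unless a base is shown.

A \emph{box} is a product of two intervals of integers. The points of $w$ in a
box, taken in their relative order, form a permutation, the \emph{restriction} of
$w$ to the box. If the restriction is $\sigma$, we call these points a
\emph{boxed copy} of $\sigma$. A \emph{cover} is a boxed copy of $21$. We write
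it as a pair $(p,q)$ with $p$ to the upper left of $q$. Thus no point of $w$ lies
inside the rectangle spanned by a cover.

We encode permutations by words. Fix $k\ge2$, let $n\ge2$, and put
$T=\lceil\log_k n\rceil$. For $0\le t\le T$, the \emph{strips} of level $t$ are
the sets of positions
\[
  \{i : jn/k^t<i\le(j+1)n/k^t\},\qquad 0\le j<k^t .
\]
A strip of level $T$ has at most one element. A strip of level $t<T$ is the union
of $k$ strips of level $t+1$, its \emph{children}, which we number $1,\dots,k$
from left to right. The \emph{word} of such a strip is obtained by listing its
points from bottom to top and recording the child that contains each of them.

There are at most $2k^{T-1}<2n$ of these words, and their lengths do not depend
on $w$. Their concatenation in a fixed order is the \emph{code} of $w$, which has
length $nT$. The code determines $w$, because the restriction to a strip is
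determined by the word of the strip and the restrictions to its children.

\begin{theorem}\label{thm:boxed}
Let $\sigma\in S_k$ with $k\ge2$, and put $\gamma=1/(k^{k+1}\log k)$.
\begin{enumerate}
\item At most $(n!)^{1-\gamma+o(1)}$ permutations in $S_n$ have no boxed copy of
$\sigma$.
\item All but at most $(n!)^{1-\gamma/8+o(1)}$ permutations in $S_n$ have at
least $\frac{\gamma}{3}n\log n$ boxed copies of $\sigma$, any two of which share
at most one point.
\end{enumerate}
\end{theorem}

\begin{proof}
In the word of a strip with $m$ elements, mark $\lfloor m/k\rfloor$ disjoint
groups of $k$ consecutive places, independently of $w$. We call these groups
\emph{slots}. The code has $M\ge nT/k-2n$ slots. A slot is a \emph{hit} if it
reads $\sigma^{-1}(1),\dots,\sigma^{-1}(k)$.

The $k$ points that belong to a slot are consecutive in value within their strip,
so they are exactly the points of $w$ in some box. If the slot is a hit, they lie
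in distinct children, and the $j$-th lowest is the $\sigma^{-1}(j)$-th from the
left. Hence they form a boxed copy of $\sigma$. Copies from different hits of the
same level are disjoint. A copy from level $t$ has at most one point in each
strip of level $t+1$, whereas a copy from a deeper level lies in a single such
strip. So any two of these copies share at most one point.

Now choose a word of length $nT$ over $\{1,\dots,k\}$ uniformly at random,
whether or not it is a code. Its slots are hits independently, each with
probability $k^{-k}$. The expected number of hits is
\[
  \mu=k^{-k}M\ge\gamma n\log n-O(n).
\]
There is no hit with probability at most $e^{-\mu}$. By the Chernoff bound, there
are at most $\mu/2$ hits with probability at most $e^{-\mu/8}$. The total number
of words is $k^{nT}\le(kn)^n=(n!)^{1+o(1)}$, and distinct permutations have
distinct codes. Both statements follow.
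\end{proof}

The same encoding gives a much smaller bound if there are few covers.

\begin{lemma}\label{lem:fewcovers}
For every fixed integer $C\ge1$, the number of permutations in $S_n$ with at most
$Cn$ covers is $(\log n)^{O(n)}$.
\end{lemma}

\begin{proof}
Take $k=2$. Each occurrence of the consecutive letters $21$ in the word of a
strip gives a cover, and different occurrences give different covers. Since the
code consists of fewer than $2n$ words, it has at most $(C+2)n$ such occurrences.
It therefore changes letter at most $K=2(C+2)n+1$ times. For large $n$, the
number of binary words of length $nT$ with this property is at most
$2\sum_{j\le K}\binom{nT}{j}\le2(enT/K)^K=(\log n)^{O(n)}$.
\end{proof}

\section{Interval patterns and singularities}

\subparagraph{Interval patterns.}
Throughout, $k\ge2$. For $v\in S_k$, let $\ell(v)$ be the number of inversions,
and put
\[
  r_v(i,j)=|\{t\le i: v(t)\le j\}|,\qquad 0\le i,j\le k.
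\]
In the Bruhat order, $u\le v$ if and only if $r_u\ge r_v$ everywhere. An
\emph{interval pattern} is a pair $[u,v]$ with $u\le v$.

Suppose that $k$ points of $w\in S_n$ have the relative order $v$. Let $w'$ be
the permutation obtained by rearranging these $k$ entries, within their
positions, into the relative order $u$. The points form an \emph{embedding} of
$[u,v]$ in $[w',w]$, or simply in $w$, if
\[
  \ell(w)-\ell(w')=\ell(v)-\ell(u).
\]
This is equivalent to the original definition by~\cite[Lemma~2.1]{WY}. It is
immediate that a composition of embeddings is an embedding. We say that $w$
\emph{avoids} $[u,v]$ if there is no embedding of $[u,v]$ in $w$. For $u=v$ this
is classical avoidance.

\subparagraph{Shaded cells.}
Given $k$ chosen points of $w$, we say that another point lies in the
\emph{cell} $(i,j)$ if exactly $i$ chosen points are to its left and exactly $j$
are below it. The cell $(i,j)$ is \emph{shaded} for $[u,v]$ if
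$r_u(i,j)>r_v(i,j)$. The following description is known~\cite{WY,Ulf}.

\begin{lemma}\label{lem:shaded}
A set of points of $w$ with relative order $v$ is an embedding of $[u,v]$ if and
only if no other point of $w$ lies in a shaded cell.
\end{lemma}

\begin{proof}
A point in the cell $(i,j)$ forms $i+j-2r_v(i,j)$ inversions with the chosen
points in $w$, and $i+j-2r_u(i,j)$ in $w'$. Hence $\ell(w)-\ell(w')$ exceeds
$\ell(v)-\ell(u)$ by the sum, over all other points, of the nonnegative numbers
$2(r_u(i,j)-r_v(i,j))$.
\end{proof}

\subparagraph{Restrictions.}
A shaded cell satisfies $1\le i,j\le k-1$, so it lies in the smallest box that
contains the chosen points. Moreover, raising $u$ in the Bruhat order can only
remove shaded cells. Lemma~\ref{lem:shaded} thus gives:

\begin{lemma}\label{lem:restriction}
Let $[u,v]$ be an interval pattern.
\begin{enumerate}
\item Every boxed copy of $v$ is an embedding of $[u,v]$.
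\item If $w$ avoids $[u,v]$, then so does its restriction to any box.
\item If $u\le u'\le v$, every embedding of $[u,v]$ is an embedding of $[u',v]$.
\end{enumerate}
\end{lemma}

\subparagraph{Three families of singular patterns.}
The Schubert variety $X_w$ has dimension $\ell(w)$, and its torus-fixed points
are the points $e_{w'}$ with $w'\le w$. We call $[u,v]$ \emph{singular} if $X_v$
is singular at $e_u$, and \emph{smooth} otherwise. We use two results from the
literature.

The first is the isomorphism theorem of Woo and Yong~\cite{WY}. If $[u,v]$ embeds
in $[w',w]$, then a neighborhood of $e_{w'}$ in $X_w$ is isomorphic to the
product of an affine space with a neighborhood of $e_u$ in $X_v$.

The second is the description of the singular locus, found independently
in~\cite{BW,Cor,KLR,Man} and stated for interval patterns in~\cite{WY}. Write
$\down{i}{j}$ for the sequence $i,i-1,\dots,j$, which is empty if $i<j$. Then
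$[u,v]$ is singular if and only if, for some $u'$ with $u\le u'\le v$, one of the
following patterns $[u_0,v_0]$ embeds in $[u',v]$.
\begin{enumerate}[label=(\Roman*)]
\item For $a,b\ge2$ and $k=a+b$,
\[
 u_0=\down{a}{1},\down{k}{a+1},\qquad
 v_0=k,\down{a}{2},\down{k-1}{a+1},1 .
\]
\item For $a,b\ge1$ and $k=a+b+2$,
\begin{align*}
 u_0&=\down{a}{1},\,a+2,\,a+1,\,\down{k}{a+3},\\
 v_0&=a+2,\,\down{a}{2},\,k,\,1,\,\down{k-1}{a+3},\,a+1 .
\end{align*}
\item For $k\ge5$,
\[
 u_0=1,\down{k-1}{2},k,\qquad v_0=k-1,k,\down{k-2}{3},1,2 .
\]
\end{enumerate}
The smallest members of the three families are $[2143,4231]$, $[1324,3412]$ and
$[14325,45312]$. By Lemma~\ref{lem:restriction}(iii) and composition of
embeddings, we obtain the reduction that we need for lower bounds.

\begin{lemma}\label{lem:reduction}
For every singular pattern $[u,v]$ there is a pattern $[u_0,v_0]$ of type
\textup{(I)}, \textup{(II)} or \textup{(III)} such that
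$\Av_n[u_0,v_0]\subseteq\Av_n[u,v]$ for all $n$.
\end{lemma}

\section{Growth of interval pattern avoidance}

We first show that the exponent exists and is smaller than $1$. After that, a
lower bound on it only requires many avoiders for an infinite sequence of sizes.

\subsection{The exponent}

\begin{theorem}\label{thm:exponent}
For all $u\le v$ in $S_k$, the limit
\[
  \alpha[u,v]=\lim_{n\to\infty}\frac{\log|\Av_n[u,v]|}{\log n!}
\]
exists, and $\alpha[u,v]\le1-1/(k^{k+1}\log k)$.
\end{theorem}

The existence of the limit comes from the following inequality, in which sizes
are multiplied.

\begin{lemma}\label{lem:product}
The function $f(n)=|\Av_n[u,v]|$ is positive and nondecreasing, and
\[
  f(ab)\le4^{ab}f(a)^bf(b)^a\qquad\text{for all }a,b\ge1 .
\]
\end{lemma}

\begin{proof}
We have $f(1)=1$. Put a new entry in front of an avoider, namely the smallest
value if $v(1)\ne1$ and the largest value otherwise. The new entry belongs to no
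copy of $v$, so the result is again an avoider. Hence $f$ is nondecreasing.

Let $w\in\Av_{ab}[u,v]$. Divide the positions into $a$ columns of width $b$, and
the values into $b$ rows of height $a$. Record the restriction of $w$ to each
column and to each row. By Lemma~\ref{lem:restriction}(ii), there are at most
$f(b)^af(a)^b$ possibilities. Record also the number of points in the
intersection of each row with each column. These are $ab$ nonnegative integers
with sum $ab$, so there are at most $4^{ab}$ possibilities.

These data determine $w$. The restrictions to the columns and the counts tell us,
for each position, which row contains its point. The restrictions to the rows
then give the values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Put $g(n)=\log4+\frac1n\log f(n)$ and $\alpha=\inf_{a\ge2}g(a)/\log a$. By
definition, $\log f(n)\ge\alpha n\log n-n\log4$. By Lemma~\ref{lem:product}, we
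have $g(ab)\le g(a)+g(b)$.

Fix $a\ge2$. For large $n$, let $j$ be maximal with $a^j\le n/\log n$, and put
$m=\lceil n/a^j\rceil$ and $N=a^jm$. Then $n\le N\le n+n/\log n$ and
$m\le a\log n+1$. Since $g(m)\le\log(4m)$,
\[
  \log f(n)\le Ng(N)\le N\bigl(jg(a)+g(m)\bigr)
  \le\Bigl(\frac{g(a)}{\log a}+o(1)\Bigr)n\log n .
\]
As $a$ was arbitrary, the limit exists and equals $\alpha$. An avoider has no
boxed copy of $v$ by Lemma~\ref{lem:restriction}(i), so the upper bound follows
from Theorem~\ref{thm:boxed}(i).
\end{proof}

\begin{corollary}\label{cor:geometry}
For all $u<v$ there is $c>0$ such that the following holds for large $n$. For all
but at most $(n!)^{1-c}$ permutations $w\in S_n$, the variety $X_w$ has at least
$cn\log n$ torus-fixed points at which it is locally isomorphic to $X_v$ at
$e_u$, up to a product with affine space.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:boxed}(ii) to $v$. Each copy is an embedding of $[u,v]$ in
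some $[w',w]$. The permutation $w'$ differs from $w$ in at least two positions,
and all of them belong to the copy. Different copies therefore give different
$w'$. Now use the isomorphism theorem.
\end{proof}

\subsection{Singular patterns}

\begin{theorem}\label{thm:singular}
If $[u,v]$ is singular, then $\alpha[u,v]>0$.
\end{theorem}

All but one of the patterns in the three families can be blocked by inflating
points. A \emph{run} of $v$ is a maximal sequence of points in which each point
is one unit to the right of and one unit below the preceding one. A run may
consist of a single point. It is \emph{trapped} in $[u,v]$ if, for each of its
points $(t,v(t))$, the cells $(t-1,v(t))$ and $(t,v(t)-1)$ are shaded. These are
the cells to the upper left and to the lower right of the point.

\begin{lemma}\label{lem:trapped}
If $[u,v]$ has a trapped run with $s$ points, then $\alpha[u,v]\ge1/(s+1)$.
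\end{lemma}

\begin{proof}
Take any permutation in $S_m$ and replace each point by a decreasing block of
$s+1$ points with consecutive positions and values. This gives $m!$ permutations
of size $(s+1)m$, and it suffices to show that they avoid $[u,v]$.

Suppose that there is an embedding. Let $p$ be in the image of the trapped run,
and let $q$ be a neighbor of $p$ in its block. Then $q$ is a chosen point, since
otherwise it would lie in a shaded cell. As $p$ and $q$ are adjacent in both
position and value, $q$ is in the image of the same run. Repeating this, we find
a whole block of $s+1$ points in the image of a run with $s$ points, which is
impossible.
\end{proof}

\subparagraph{Cutting and rejoining chains.}
The remaining pattern is $[1324,3412]$. A \emph{chain} is a nonempty sequence of
points, each to the lower right of the preceding one. We write $\first(C)$ and
$\last(C)$ for the two ends of a chain $C$. Fix an integer $h\ge5$.

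\begin{definition}\label{def:spliced}
A \emph{spliced permutation of order $m$} has $h2^m$ points. Read from top to
bottom, they form consecutive chains $C_0,\dots,C_{2^m-1}$ of $h$ points each.
These permutations are defined recursively. The only one of order $0$ is the
decreasing permutation.

For order $m+1$, take spliced permutations $L$ and $R$ of order $m$, with chains
$L_t$ and $R_t$, and place $L$ to the left of $R$. For each $0\le t<2^m$ choose
$c_t\in\{1,\dots,h-1\}$. Cut $L_t$ after $c_t$ points into two \emph{pieces}
$L_t',L_t''$, and cut $R_t$ after $h-c_t$ points into two pieces $R_t',R_t''$.
Assign values so that the order from top to bottom is
\[
  L_0',\,R_0',\,L_0'',\,R_0'',\ L_1',\,R_1',\,L_1'',\,R_1'',\ \dots
\]
The new chains are $C_{2t}=L_t'R_t'$ and $C_{2t+1}=L_t''R_t''$.

A cut \emph{straddles} a point if the position of that point lies between the
positions of the two points next to the cut. We require that the cut of $R_t$
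does not straddle $\first(R_{t+1})$ and that the cut of $L_t$ does not straddle
$\last(L_{t-1})$, whenever these points exist.
\end{definition}

Each of the two requirements excludes at most one value of $c_t$. The resulting
permutation determines $L$, $R$ and all $c_t$. So the number $N_m$ of spliced
permutations of order $m$ satisfies $N_{m+1}\ge N_m^2(h-3)^{2^m}$, which gives
\begin{equation}\label{eq:count}
  N_m\ge(h-3)^{m2^{m-1}} .
\end{equation}
Although there are many choices, each step creates few covers.

\begin{lemma}\label{lem:covers}
In Definition~\ref{def:spliced}, every cover $(p,q)$ with $p\in L$ and $q\in R$
is, for some $t$, one of
\[
 \bigl(\last(L_t'),\first(R_t)\bigr),\qquad
 \bigl(\last(L_t),\first(R_t'')\bigr),\qquad
 \bigl(\last(L_t),\first(R_{t+1})\bigr).
\]
\end{lemma}

\begin{proof}
Call a set of indices $J=\{i2^e,\dots,(i+1)2^e-1\}$ \emph{dyadic}. We first show
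that every spliced permutation has the following property.
\begin{enumerate}
\item[($*$)] For dyadic $J$, the leftmost point of $\bigcup_{t\in J}C_t$ is
$\first(C_{\min J})$, and the rightmost point is $\last(C_{\max J})$.
\end{enumerate}
This is clear if $|J|=1$. Otherwise the union equals
$\bigcup_{t\in J'}(L_t\cup R_t)$ for a dyadic set $J'$ of half the size. By
induction on the order, its leftmost point is
$\first(L_{\min J'})=\first(C_{\min J})$ and its rightmost point is
$\last(R_{\max J'})=\last(C_{\max J})$.

Now let $(p,q)$ be a cover with $p\in L_t$ and $q\in R_s$. Among the points with
values between $y_q$ and $y_p$, those of $L$ lie to the left of $p$ and those of
$R$ lie to the right of $q$. In particular, $p$ is the last point of its piece
and $q$ is the first point of its piece.

If $p\in L_t'$, then $L_t''$ lies to the lower right of $p$, so it lies below
$q$. This forces $q\in R_t'$, the first case. If $q\in R_s''$, then $R_s'$ lies
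to the upper left of $q$, so it lies above $p$. This forces $p\in L_s''$, the
second case.

Otherwise $p=\last(L_t)$, $q=\first(R_s)$ and $t<s$. Take the smallest dyadic set
that contains $t$ and $s$. They lie in different halves of it. Let $j$ be the
first index of the second half. If $t<j-1$, then $\last(L_{j-1})$ has a value
between $y_q$ and $y_p$, and it lies to the right of $p$ by ($*$). If $s>j$, then
$\first(R_j)$ has a value between $y_q$ and $y_p$, and it lies to the left of $q$
by ($*$). Both are impossible, so $s=j=t+1$, the third case.
\end{proof}

\begin{lemma}\label{lem:3412}
Spliced permutations avoid $[1324,3412]$. Consequently,
$\alpha[1324,3412]\ge1/7$.
\end{lemma}

\begin{proof}
The shaded cells are those with $1\le i,j\le3$, except $(1,3)$ and $(3,1)$. Hence
an embedding consists of points $p_1,p_2,q_1,q_2$, listed from left to right and
with relative order $3412$, such that all four pairs $(p_i,q_j)$ are covers.

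There is no such configuration in order $0$. Suppose that there is one in order
$m+1$. By induction it lies neither in $L$ nor in $R$. We apply
Lemma~\ref{lem:covers} to the three remaining cases.

Suppose that $p_1,p_2\in L$ and $q_1,q_2\in R$. A point of $L$ that forms covers
with two points of $R$ is $\last(L_t)$ for some $t$, and the two points are
$\first(R_t'')$ and $\first(R_{t+1})$. They determine $t$, so $p_1=p_2$, a
contradiction.

Suppose that only $p_1$ lies in $L$. As $q_2$ is above $q_1$, we have
$q_2=\first(R_t'')$ and $q_1=\first(R_{t+1})$ for some $t$. Let $z=\last(R_t')$.
This is the point of $R$ immediately above $q_2$, and it lies to the left of
$q_2$. If $z$ were to the right of $q_1$, it would differ from $p_2$ and lie
inside the rectangle of the cover $(p_2,q_2)$. So $x_z<x_{q_1}<x_{q_2}$. This
means that the cut of $R_t$ straddles $\first(R_{t+1})$, which was excluded.

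Suppose that only $q_2$ lies in $R$. As $p_2$ is above $p_1$, we have
$p_1=\last(L_t')$ and $p_2=\last(L_{t-1})$ for some $t$. Let $z=\first(L_t'')$.
This is the point of $L$ immediately below $p_1$, and it lies to the right of
$p_1$. If $z$ were to the left of $p_2$, it would differ from $q_1$ and lie
inside the rectangle of the cover $(p_1,q_1)$. So the cut of $L_t$ straddles
$\last(L_{t-1})$, which was also excluded.

For the bound on the exponent, take $h=7$. By~\eqref{eq:count}, there are at
least $2^{m2^m}=(n/7)^{n/7}$ avoiders of size $n=7\cdot2^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
By Lemmas~\ref{lem:reduction}, \ref{lem:trapped} and~\ref{lem:3412}, it suffices
to find a trapped run in every pattern of the three families other than type (II)
with $a=b=1$. The table gives the values of such a run in $v_0$, the cells that
have to be shaded, and the two rank functions on these cells.
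\[
\begin{array}{l|l|l|c|c}
\text{type}&\text{run}&\text{cells}&r_{u_0}&r_{v_0}\\ \hline
\text{(I), or (II) with }a\ge2&\down{a}{2}
  &(i,a+1-i),\ 1\le i\le a&1&0\\
\text{(II) with }b\ge2&\down{k-1}{a+3}
  &(i,k+a+1-i),\ a+2\le i<k&a+2&a+1\\
\text{(III)}&\down{k-2}{3}
  &(i,k-i),\ 2\le i\le k-2&1&0
\end{array}
\]
In each row $r_{u_0}>r_{v_0}$, so the run is trapped.
\end{proof}

\subsection{Exponents close to one}\label{sec:nets}

The saving in Theorem~\ref{thm:exponent} has to depend on the pattern, even among
the minimal singular patterns.

\begin{theorem}\label{thm:nearone}
The pattern of type \textup{(III)} and size $k$ has exponent $1-O(1/\log k)$.
\end{theorem}

Fix an integer $b\ge2$ and let $n=b^m$. In this subsection, positions and values
range over $\{0,\dots,n-1\}$. An \emph{elementary box} has the form
\[
  [ib^s,(i+1)b^s)\times[jb^{m-s},(j+1)b^{m-s}),
\]
where $0\le s\le m$, $0\le i<b^{m-s}$ and $0\le j<b^s$. A permutation is a
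\emph{net} if each elementary box contains exactly one of its points. After
scaling, these are $(0,m,2)$-nets in base $b$~\cite{Nie}.

\begin{lemma}\label{lem:nets}
There are $(b!)^{mb^{m-1}}$ nets of size $b^m$. None of them has a boxed copy of
a decreasing permutation with more than $74b^2$ points.
\end{lemma}

\begin{proof}
The count is standard. Divide the positions into $b$ columns of width $b^{m-1}$.
A permutation is a net exactly when its restrictions to the columns are nets and
each set of values $[jb,(j+1)b)$ is used once by each column. The number $Q_m$ of
nets thus satisfies $Q_0=1$ and $Q_m=Q_{m-1}^b(b!)^{b^{m-1}}$, which gives the
formula.

Consider a box with $X\le n$ positions and $Y\le n$ values, and write $XY=An$.
Choose $s$ with $b^s\le X<b^{s+1}$. The box meets at most
\[
  (X/b^s+2)(Y/b^{m-s}+2)\le(b+2)(A+2)
\]
elementary boxes of width $b^s$, so it contains at most that many points.

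On the other hand, the box contains a point if $A\ge4b$. Indeed, then
$X\ge A\ge2$, so we can choose $s\ge0$ with $2b^s\le X<2b^{s+1}$. It follows that
$Y>2b^{m-s}$, so the box contains an elementary box.

If $A\ge36b$, halve both sides as evenly as possible. Each of the four parts has
area at least $XY/9\ge4bn$ and therefore contains a point. So the points in the
box are not decreasing. If $A<36b$, the box contains at most
$(b+2)(36b+2)\le74b^2$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nearone}]
In type (III), $u_0$ begins with $1,k-1$ and $v_0$ begins with $k-1,k$. They
agree in the positions $3,\dots,k-2$. So all cells $(i,j)$ with
$2\le i,j\le k-2$ are shaded. In an embedding, the image of $\down{k-2}{3}$ is
therefore a boxed decreasing copy with $k-4$ points.

For large $k$, put $b=\lfloor\sqrt{(k-5)/74}\rfloor$. By Lemma~\ref{lem:nets},
all nets in base $b$ avoid the pattern. Its exponent is thus at least
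$\log(b!)/(b\log b)\ge1-1/\log b$.
\end{proof}

\subsection{Intermediate growth}\label{sec:intermediate}

We finish with a smooth pattern whose growth is faster than exponential, but
slower than every positive power of $n!$.

\begin{theorem}\label{thm:intermediate}
There are constants $0<c<C$ such that, for all large $n$,
\[
  (\log n)^{cn}\le|\Av_n[1432,3412]|\le(\log n)^{Cn}.
\]
\end{theorem}

Call a permutation \emph{tight} if the two points of each cover are adjacent in
position or in value. A permutation with few covers can be made tight by adding
few points.

\begin{lemma}\label{lem:completion}
A permutation $w\in S_n$ with $K$ covers is a classical pattern of a tight
permutation of size $n+K$.
\end{lemma}

\begin{proof}
A \emph{corner} is a point $(x_p,y_q)$, where either $p=q$ is a point of $w$ or
$(p,q)$ is a cover of $w$. There are $n+K$ corners, and they include the points
of $w$.

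Let $z=(x_p,y_q)$ and $z'=(x_{p'},y_{q'})$ be corners with $x_p<x_{p'}$ and
$y_q>y_{q'}$. We claim that the closed rectangle $B$ spanned by $z$ and $z'$
contains a third corner. Suppose that it does not. Then
\begin{equation}\label{eq:outside}
  p\ne q\ \Longrightarrow\ x_q>x_{p'},\qquad\qquad
  p'\ne q'\ \Longrightarrow\ y_{p'}>y_q ,
\end{equation}
since otherwise $q$ or $p'$ would be a third corner in $B$. The point $p$ lies to
the upper left of $q'$. The pair $(p,q')$ is not a cover, since otherwise
$(x_p,y_{q'})$ would be a third corner in $B$. So $w$ has a point $s$ with
$x_p<x_s<x_{q'}$ and $y_{q'}<y_s<y_p$.

The point $s$ differs from $z$ and $z'$, so it is not in $B$. Hence $x_s>x_{p'}$
or $y_s>y_q$. If $x_s>x_{p'}$, then $(p',q')$ is a cover, and
$y_s>y_{p'}>y_q$ by~\eqref{eq:outside}. Thus $y_s>y_q$ in both cases. It follows
that $(p,q)$ is a cover and that $x_s>x_q$. Now~\eqref{eq:outside} gives
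$x_{p'}<x_q<x_{q'}$, and then also $y_{q'}<y_q<y_{p'}$. So $q$ lies inside the
rectangle of the cover $(p',q')$. This contradiction proves the claim.

Turn the set of corners into a permutation by breaking ties so that each row and
each column becomes decreasing. The result contains $w$ as a pattern. In it, a
corner $(x,y)$ lies to the upper left of a different corner $(x',y')$ exactly
when $x\le x'$ and $y\ge y'$. By the claim, the two corners of a cover share a
row or a column, and they are consecutive in it. After the ties are broken, they
are adjacent in value or in position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intermediate}]
The shaded cells of $[1432,3412]$ are those with $1\le i,j\le2$. An embedding
therefore consists of a cover $(p,q)$, a point above $p$ whose position is
between $x_p$ and $x_q$, and a point to the right of $q$ whose value is between
$y_q$ and $y_p$.

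For the upper bound, let $(p,q)$ be a cover of an avoider. One of the two
additional points does not exist. If the first does not exist, then $p$ is the
rightmost point to the upper left of $q$, so $q$ determines the cover. If the
second does not exist, then $q$ is the highest point to the lower right of $p$,
so $p$ determines the cover. An avoider thus has at most $2n$ covers, and
Lemma~\ref{lem:fewcovers} applies.

For the lower bound, note that tight permutations are avoiders. Let $m$ be
maximal with $4m2^m\le n$, and put $N=m2^m$. For large $n$ we have $N\ge n/10$
and $m=(1+o(1))\log_2n$. Consider the spliced permutations of order $m$ with
$h=m$. They have size $N$, and by~\eqref{eq:count} there are at least
$(m-3)^{N/2}$ of them. By Lemma~\ref{lem:covers}, a step from order $j$ to order
$j+1$ adds at most $3\cdot2^j$ covers to those of $L$ and $R$. So each of these
permutations has at most
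\[
  (h-1)2^m+3m2^{m-1}\le3N
\]
covers. By Lemma~\ref{lem:completion}, it is a pattern of a tight permutation of
size at most $4N\le n$. Putting new smallest entries in front preserves
tightness, so we may assume that the size is exactly $n$. A permutation of size
$n$ has at most $2^n$ patterns. The number of tight permutations in $S_n$ is
therefore at least $2^{-n}(m-3)^{n/20}$, which proves the lower bound.
\end{proof}

\begin{remark}\label{rem:necessary}
The lower bound applies to many other smooth patterns. Suppose that $u\le u'<v$,
where $u'$ arises from $v$ by exchanging the two entries of a cover that are
adjacent neither in position nor in value. The shaded cells of $[u',v]$ fill the
rectangle of this cover. By Lemma~\ref{lem:restriction}(iii), tight permutations
then avoid $[u,v]$, so $|\Av_n[u,v]|\ge(\log n)^{cn}$ for large $n$.
\end{remark}

\section{Conclusion}

The exponential bound of Marcus and Tardos fails for every interval pattern that
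describes a singularity. What holds for all interval patterns is the bound
$(n!)^{1-c}$, with a constant $c>0$ that must depend on the pattern. The exponent
$\alpha[u,v]$ takes the place of the Stanley--Wilf limit.

Several questions remain. We do not know the exact value of any positive
exponent. The bounds of Theorems~\ref{thm:exponent} and~\ref{thm:nearone} on how
fast the exponents can approach $1$ are also far apart.

We have not classified the smooth patterns. They include classical patterns, the
pattern $[1432,3412]$ of intermediate growth, and the pattern $[123,321]$ of
positive exponent. Remark~\ref{rem:necessary} gives a necessary condition for
exponential growth. Which smooth patterns satisfy the exponential bound, and is
there an interval pattern whose growth is superexponential but
$(\log n)^{o(n)}$?

\end{document}
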